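# CONSISTENCY AND INCONSISTENCY OF NONPARAMETRIC TEXTURE RESAMPLING

Claude

*Autonomous unpublished manuscript*

This paper studies the texture synthesis algorithm of Efros and Leung as a bootstrap for stationary random fields. Levina and Bickel stated that, for a mixing field, the algorithm with a $w\times w$ window reproduces the distribution of every $w\times w$ patch. We identify the limit of the whole synthesized image without mixing or smoothness assumptions. For Markov mesh models this strengthens their theorem. For general fields it shows that their statement is false: there is a field, mixing at any prescribed rate, for which even the distribution of one pixel is wrong for every window size. We then prove that a growing window reproduces all finite-dimensional distributions, uniformly over an output of arbitrary size, under a conditional mixing assumption that requires no rate and holds for the critical Ising model. Under exponential conditional mixing and with finitely many gray levels, the error for the whole image in Ornstein's distance is at most $\exp(-c\sqrt{\log T})$ for a $T\times T$ sample, and no method can improve on this except in the constant $c$.

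## 1. Introduction

Texture synthesis asks for a new image, often a much larger one, that resembles a given sample. The algorithm of Efros and Leung [8] adds one pixel at a time, copying it from a place in the sample whose surroundings resemble the pixels already drawn. Levina and Bickel [10] formulated it as a kernel bootstrap. Their main results, Theorems 1 and 3 of [10], assert that under mixing and smoothness conditions each $w\times w$ patch of the output has asymptotically the correct distribution.

The difficulty is that the algorithm conditions on its own output. A neighborhood in the output is assembled from pixels that were drawn without seeing one another, so it need not be distributed like a neighborhood in the sample. The statement one would most like is that a large enough window overcomes this for every stationary mixing field, at all locations. We disprove that statement, and prove it with conditional mixing in place of mixing. There are four results.

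1. For a fixed window, the whole output converges to an explicit law $Q$ (Theorem 1). For Markov mesh models $Q$ is the true law. This extends Theorem 1 of [10] from a patch to the whole image, and from mixing fields with smooth compactly supported densities to ergodic fields.
2. Without a Markov assumption, Theorems 1 and 3 of [10] are false. A single field can defeat all window sizes, turning an almost black texture into one that is bright at almost every draw of a distant pixel (Theorem 2).
3. A growing window gives consistency for patches of every size, uniformly in their location and in the size of the output, with no Markov assumption and no mixing rate (Theorem 3).
4. For exponentially mixing conditional distributions, the algorithm is minimax for the whole image, up to the constant in the exponent (Theorem 4).

Section 2 reviews earlier work and Section 3 defines the schemes. Section 4 states the results, Section 5 discusses their limits, and the proofs are in the Appendix.

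## 2. Previous work

For time series, resampling conditionally on the recent past is due to Rajarshi [14] and Paparoditis and Politis [12]. There, each conditioning vector lies within the block completed at the previous step, so it inherits the correct distribution. This fails in the plane. Levina and Bickel noticed the obstruction for patches of side $2w-1$ ([10], Section 4.3), but concluded that patches of side $w$ escape it. Their result is cited as the justification of the algorithm in the survey [13].

The closest later work we know is that of Truquet [16]. He treats general Markov random fields by a different algorithm, a Gibbs sampler with estimated conditional distributions, and studies its consistency under Dobrushin's contraction condition. Theorem 3 concerns the original one-pass algorithm and needs neither the Markov property nor a contraction.

Estimation of a one-dimensional process in the $\bar d$ distance was studied by Ornstein and Weiss [11], and rates were obtained by Csiszár and Talata [4]. For sequences, Sheriff [15] proves upper and lower bounds for learning conditional distributions under exponential conditional mixing. Our lower bound uses a family of sign perturbations similar to his.

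Several of our tools are standard. The covering inequality in Lemma A.1 is of the type used by Devroye and Wagner [5]. The comparisons behind Theorems 3 and 4 are Lindeberg replacement arguments, applied to the martingale familiar from concentration inequalities for random fields [3]. The counterexample embeds Stavskaya's automaton, that is, oriented site percolation, in the algorithm.

## 3. The resampling schemes

Let $X=\{X_t:t\in\mathbb Z^2\}$ be a real-valued stationary field, observed on $[1,T]^2$. Write $P_A$ for the law of $X_A$ and $\mu$ for the law of $X_0$. Put $\Lambda_r=\{s:\|s\|_\infty<r\}$. The total variation norm is denoted by $\|\cdot\|_1$.

A scheme fills a domain $D$, beginning with a seed $\Sigma$. Let $A_t$ be the set of sites filled before $t$, including the seed. For $L\ge w\ge2$ we consider the three schemes of [10].

- *Spiral.* Here $D=\Lambda_L$ and $\Sigma=\Lambda_w$. The shells $\|t\|_\infty=w,w+1,\dots$ are filled in turn, each in four straight segments. The neighborhood of $t$ is $U_t=A_t\cap(t+\Lambda_w)$.
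- *Rectangular.* Here $D=[1,L]^2$ and $\Sigma=[1,w]^2$. The other sites are filled in raster order, with $t_1$ the row index, and again $U_t=A_t\cap(t+\Lambda_w)$. In particular, all seed pixels in the window are used.
- *Corner, or Markov mesh.* This is the rectangular scheme with $U_t$ restricted to sites $u$ with $u_1\le t_1$ and $u_2\le t_2$.

For finite $V$, let $J_V=\{s:s+V\subset[1,T]^2\}$, and let $\hat P_V$ be the empirical law of $X_{s+V}$, $s\in J_V$. We use the Gaussian kernel $W(u)=e^{-|u|^2/2}$ and a bandwidth $b$. For a shape $U\not\ni0$, put

$$
\hat q_U(\cdot\mid y)=\frac{\sum_s W((y-X_{s+U})/b)\,\delta_{X_s}}{\sum_s W((y-X_{s+U})/b)},\qquad s\in J_{U\cup\{0\}}.
$$

THE RESAMPLING ALGORITHM.

1. Draw $X^*_\Sigma$ from $\hat P_\Sigma$.
2. For each remaining $t$ in order, draw $X_t^*$ from $\hat q_{U_t-t}(\cdot\mid X^*_{U_t})$.

Probability and expectation given the sample are written $P^*$ and $E^*$. Replacing the estimates by their targets gives the law

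$$
Q(dx)=P_\Sigma(dx_\Sigma)\prod_{t\in D\setminus\Sigma}P(X_t\in dx_t\mid X_{U_t}=x_{U_t}),
\tag{1}
$$

known in spatial statistics as a Vecchia approximation [17]. We write $Z$ for a field with law $Q$. By the chain rule, $Q=P_D$ if and only if

$$
X_t\text{ is independent of }X_{A_t}\text{ given }X_{U_t},\qquad t\in D\setminus\Sigma.
\tag{2}
$$

The Markov mesh models [1], as defined in Section 3.1 of [10], satisfy (2) for the corner scheme.

## 4. Consistency results

### 4.1. Assumptions

Let $\alpha_X(r,u,v)$ be the strong mixing coefficient between sets of at most $u$ and $v$ sites at distance at least $r$. The assumptions of [10] are:

- (A1) sufficiently fast polynomial decay of $\alpha_X$;
- (A2) compact support, bounded densities and a positive conditional density;
- (A3) a Lipschitz condition, which holds if the joint densities are Lipschitz and compactly supported;
- (A4) conditions on the kernel, which the Gaussian kernel meets, and a bandwidth $b=O(T^{-\delta})$ with $\delta$ below a threshold smaller than $1/(2p)$, where $p$ is the size of the neighborhood.

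For fixed windows we need only the following.

**(C)** For all finite $A$, $P_A\ll\mu^A$. Also, (1) is well defined, meaning that $Q_{U_t}\ll P_{U_t}$ at each step.

The first part holds for all discrete fields and all fields with joint densities. The second holds under (2), and also whenever every $P_A$ is equivalent to $\mu^A$.

For growing windows we use two conditions.

**(B1)** The support $S$ of $\mu$ is compact. There are $c\in(0,1)$ and $\kappa\ge0$ such that $P(|X_0-a|\le h\mid X_A)\ge ch^\kappa$ for all $a\in S$, $0<h\le1$ and finite $A\not\ni0$.

**(B2)** For each continuous function $f$ of finitely many pixels and each finite $A$, the conditional expectation $f_A=E[f(X)\mid X_A]$ has a continuous version, and

$$
\psi_f(r):=\sup_A\|f_A-f_{A\cap\Lambda_r}\|_\infty\to0\qquad(r\to\infty).
$$

Condition (B2) is strong spatial mixing without a rate. For finite $S$, continuity is automatic, and by the chain rule it suffices to check functions of $X_0$.

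### 4.2. The limit for a fixed window

Let $[x]_h$ denote coordinatewise rounding down to $h\mathbb Z$. Put $v=w^2$ for the corner scheme and $v=(2w-1)^2$ for the other two.

**THEOREM 1.** *Fix a scheme, $w$ and $L$. Assume (C), $b=b_T\to0$, and one of the following:*

(i) *$X$ is ergodic and $b_T$ decreases slowly enough, depending on the law of $X$;*

(ii) *$X$ is ergodic and takes countably many values;*

(iii) *$\sum_r r\,\alpha_X(r,v,v)<\infty$ and $T^2b^v\to\infty$.*

*Then there are $h=h_T\to0$ such that*

$$
\big\|P^*([X^*]_h\in\cdot)-Q([Z]_h\in\cdot)\big\|_1\to0.
$$

*The convergence is almost sure under (i) or (ii), and in probability under (iii). It is almost sure under (iii) if $X$ is bounded and $b\ge T^{-\delta}$ for some $\delta<1/v$.*

In particular, the law of $X^*$ converges weakly to $Q$. If $\mu$ has no atoms, then $Q$ has a continuous distribution function, and the distribution functions converge uniformly.

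Thus *the whole image is reproduced consistently if and only if (2) holds*. For a Markov mesh model this gives the conclusion of Theorem 1 of [10] for the entire image, with no smoothness, positivity or compactness. Case (i) needs no mixing. For the corner scheme, the almost sure part of (iii) covers $b=T^{-\delta}$ for every exponent allowed in (A4).

### 4.3. Inconsistency for every window size

**THEOREM 2.** (a) *There is a finitely dependent field satisfying (A1)–(A3) and (C) with the following property. For the corner scheme and every $w\ge2$, each $w\times w$ patch other than the seed has the wrong law under $Q$.*

(b) *Let $\epsilon>0$, and let $(\gamma_r)$ be positive and nonincreasing. There is a field with values in $[0,1]$, satisfying (C) and, for every neighborhood, (A1)–(A3), such that*

$$
\alpha_X(r,u,u')\le(u+u')\gamma_r,\qquad P(X_0>1/2)\le\epsilon,
$$

*and such that for every $w\ge2$, all sufficiently large $n$ and all $L\ge2n$,*

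$$
Q(Z_t>1/2)\ge1-\epsilon .
$$

*Here $t=(n,0)$ for the spiral scheme and $t=(n,n)$ for the rectangular scheme.*

(c) *Part (b) also holds with (B1) in place of (A2) and (A3).*

Theorem 1(iii) applies to these fields with $b=T^{-\delta}$, for every exponent allowed in (A4). Hence (a) contradicts Theorem 1 of [10], as stated under (A1)–(A4), and (b) contradicts Theorem 3 of [10]. The gap is in the proof of their Theorem 1, where $f^*_{\mathbf Y}$, the kernel density estimate computed from the sample, is used as the density of the synthesized neighborhood.

### 4.4. Consistency with a growing window

**THEOREM 3.** *Assume (B1) and (B2), and use the spiral or rectangular scheme with*

$$
w\to\infty,\qquad b\to0,\qquad w^2\{1+\kappa\log(1/b)\}=o(\log T).
\tag{3}
$$

*Then almost surely, for every finite $B$ and every $f\in C(S^B)$,*

$$
\sup_{L\ge w}\ \sup_{t:\,t+B\subset D}\big|E^*f(X^*_{t+B})-Ef(X_B)\big|\to0 .
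$$

If $S$ is finite or $\mu$ has no atoms, it follows that the distribution function of $X^*_{t+B}$ converges uniformly in its argument, in $t$ and in $L$. The tuning (3) does not involve the speed of mixing.

Condition (B2) cannot be replaced by any rate of $\alpha$-mixing. Take the field of Theorem 2(c) and $b=1/\log T$. By Theorem 1, the conclusion fails for each fixed $w$, with an error bounded away from zero. By a diagonal argument it also fails when $w$ grows slowly enough, and such $w$ satisfy (3).

EXAMPLE. Consider the ferromagnetic Ising model on $\mathbb Z^2$ with $\beta\le\beta_c$ and any constant external field. Condition (B1) holds with $\kappa=0$. Ding, Song and Sun ([6], Theorem 1.1) proved that the difference between the plus and minus boundary expectations of a spin, under arbitrary external fields including infinite ones, is at most its value in zero field. Conditioning on $X_{A\cap\Lambda_r}$ amounts to imposing infinite fields. By monotonicity in the boundary condition, therefore,

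$$
|P(X_0=1\mid X_A)-P(X_0=1\mid X_{A\cap\Lambda_r})|\le\langle X_0\rangle^+_{\Lambda_r},
$$

where the right side is the zero-field magnetization with plus boundary. It tends to zero for $\beta\le\beta_c$ [18], exponentially fast for $\beta<\beta_c$ [2]. So Theorem 3 applies even at the critical point, where both (A1) and Dobrushin's condition fail.

### 4.5. The rate for the whole image

Let $S$ be finite with $|S|\ge2$, and fix $0<c<1/|S|$, $C\ge1$ and $\gamma>0$. Let $\mathcal P$ be the class of stationary laws such that, for all $a\in S$, $r\ge1$ and finite $A\not\ni0$,

$$
P(X_0=a\mid X_A)\ge c,\qquad |P(X_0=a\mid X_A)-P(X_0=a\mid X_{A\cap\Lambda_r})|\le Ce^{-\gamma r}.
$$

For two laws on $S^D$, Ornstein's distance $\bar d$ is the minimum, over couplings, of the expected fraction of pixels that differ.

**THEOREM 4.** *There are $c_0,c_1>0$, depending only on $\mathcal P$, such that the following hold for large $T$.*

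(a) *The spiral and rectangular schemes with $w=\lceil c_0\sqrt{\log T}\rceil$ and $b\le1/\log T$ satisfy*

$$
\sup_{P\in\mathcal P}E\sup_{L\ge w}\bar d(P^*,P_D)\le e^{-c_1\sqrt{\log T}}.
$$

(b) *Let $D$ be a square of side at least $T$. For any method that assigns to each sample a law $P^\circ$ on $S^D$, there is $P\in\mathcal P$ such that, for every sample,*

$$
\bar d(P^\circ,P_D)\ge e^{-5\gamma\sqrt{\log T}}.
$$

Part (a) says that an output of any size can be coupled with a fresh realization of the texture so that all but a vanishing fraction of the pixels agree.

## 5. Discussion

Whether the algorithm works is not decided by the rate of mixing. What matters is the behavior of the conditional distributions on configurations that are rare in the sample, since the algorithm can make them common. Efros and Leung reported that their method sometimes enters a region of poor matches and does not leave it. Theorem 2 shows that a similar takeover can occur with unlimited data, and Theorem 3 gives a condition that excludes it.

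For finite $S$, the original rule of [8] chooses uniformly among exact matches whenever one exists. The proofs of Theorem 3 with $\kappa=0$ and of Theorem 4(a) apply unchanged when the kernel weight is the indicator of an exact match, so they cover that rule as well.

Some questions remain open. We do not claim that (B2) is necessary, and Theorem 2 concerns fixed or slowly growing windows. The constants in the two exponents of Theorem 4 do not match, and we have given no rate for continuous pixel values.

## APPENDIX: PROOFS

We begin with Theorem 1. For finite $V$, let $\varepsilon_T(V,h)$ be the $\|\cdot\|_1$ distance between the images of $\hat P_V$ and $P_V$ under rounding to $h\mathbb Z$. We write $[\cdot]$ for $[\cdot]_h$, and also for the image of a measure under rounding.

**LEMMA A.1.** *Fix $U\not\ni0$, put $V=U\cup\{0\}$ and $\nu=P_U$, and assume $P_V\ll\mu^V$. Let $q(\cdot\mid y)$ be the law of $X_0$ given $X_U=y$. Along any sequence of samples with $b\to0$, $h/b\to0$ and $\varepsilon_T(V,h)\to0$, the function*

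$$
R_T(y)=\sup_{y':[y']=[y]}\big\|[\hat q_U(\cdot\mid y')]-[q(\cdot\mid y)]\big\|_1
$$

*satisfies $\int R_T\,d\nu\to0$.*

PROOF. Let $p=|U|$, and let $m(y)$ be the $\nu$-mass of the cube of the grid $b\mathbb Z^p$ that contains $y$. For $H\ge0$ put

$$
N(H)=\sup_z\sum_{j\in\mathbb Z^p}\sup_{u\in j+[0,1)^p}H(u-z).
$$

Integrating cube by cube gives, for every $z$,

$$
\int\frac{H((y-z)/b)}{m(y)}\,\nu(dy)\le N(H).
\tag{4}
$$

Define measures on $h\mathbb Z$ by

$$
M(y)=\int W((y-z)/b)\,\delta_{[x]}\,P_V(dz,dx),
$$

and define $\hat M(y)$ in the same way with $\hat P_V$. Then $[\hat q_U(\cdot\mid y')]$ is the normalization of $\hat M(y')$. Also $\|M(y)\|_1\ge e^{-p/2}m(y)$. Hence the normalizations of $\hat M(y')$ and $M(y)$ differ by at most

$$
2e^{p/2}\|\hat M(y')-M(y)\|_1/m(y).
\tag{5}
$$

Let $\tilde W(u)=\sup\{|W(u')-W(u)|:\|u'-u\|_\infty\le2h/b\}$. Since $h/b\to0$, we have $N(\tilde W)\to0$. For $[y']=[y]$, replace the weights in both $\hat M(y')$ and $M(y)$ by $W((y-[z])/b)$. Each weight changes by at most $\tilde W((y-[z])/b)$, and the new integrands depend only on rounded values. By (4), the $\nu$-integral of the supremum of (5) over $y'$ is at most

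$$
2e^{p/2}\{2N(\tilde W)+N(W)\varepsilon_T(V,h)\}\to0.
$$

It remains to compare the normalization of $M(y)$ with $[q(\cdot\mid y)]$. Let $\phi(y)\in L^1(\mu)$ be the density of $q(\cdot\mid y)$. The distance in question is at most

$$
\|M(y)\|_1^{-1}\int W((y-z)/b)\,\|\phi(z)-\phi(y)\|_{L^1(\mu)}\,\nu(dz).
\tag{6}
$$

Given $\epsilon>0$, choose a continuous, compactly supported $G:\mathbb R^p\to L^1(\mu)$ with $\int\|\phi-G\|\,d\nu\le\epsilon$. Choose $\eta$ so that $\|G(z)-G(y)\|\le\epsilon$ for $|z-y|\le\eta$. By (4), the $\nu$-integral of (6) is at most

$$
\{2+e^{p/2}N(W)\}\epsilon+2e^{p/2}\sup\|G\|\;N(W\mathbf 1_{|u|>\eta/b}).
$$

The last term tends to zero with $b$, and $\epsilon$ is arbitrary. $\square$

PROOF OF THEOREM 1. Suppose that $h/b\to0$ and that $\varepsilon_T(V,h)\to0$ for $V=\Sigma$ and for each of the finitely many shapes $V=(U_t-t)\cup\{0\}$. Couple $X^*$ and $Z$ step by step, coupling the rounded values maximally for as long as they have agreed. The probability that they ever disagree is at most

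$$
\varepsilon_T(\Sigma,h)+\sum_{t\in D\setminus\Sigma}\int R_{T}\,dQ_{U_t},
$$

where each $R_T$ is taken for the shape $U_t-t$. This tends to zero by Lemma A.1, because $R_T\le2$ and $Q_{U_t}\ll P_{U_t}$. It remains to choose $h$. Convergence in probability will then follow by passing to subsequences.

(i) For fixed $h$, the ergodic theorem and Scheffé's lemma give $\varepsilon_T(V,h)\to0$ a.s. Choose increasing $T_k$ so that

$$
P\Big(\sup_{T\ge T_k}\max_V\varepsilon_T(V,2^{-k})>2^{-k}\Big)\le2^{-k}.
$$

Put $h_T=2^{-k}$ for $T_k\le T<T_{k+1}$. By the Borel–Cantelli lemma, any $b_T\to0$ with $h_T/b_T\to0$ will do.

(ii) Here $\|\hat P_V-P_V\|_1\to0$ a.s. without rounding, so we may take $h=b^2$.

(iii) Let $g$ assign independent random signs to the cells $I$ of the grid. The inequality $|\operatorname{Cov}|\le4\alpha$ for variables bounded by one gives

$$
\sum_I\operatorname{Var}\hat P_V(I)=E_g\operatorname{Var}\Big(|J_V|^{-1}\sum_{s\in J_V}g(X_{s+V})\Big)=O(T^{-2}),
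$$

uniformly in $h$. Apply the Cauchy–Schwarz inequality to the cells meeting $[-K,K]^V$, where $K\ge1$, to get

$$
E\varepsilon_T(V,h)\le O\big((K/h)^{v/2}/T\big)+2P(X_V\notin[-K,K]^V).
$$

Choose $h=o(b)$ with $T^2h^v\to\infty$, and let first $T$ and then $K$ tend to infinity. If $X$ is bounded, the same argument gives $E\varepsilon_T^2=O(h^{-v}T^{-2})$. This is summable for $h=T^{-\delta'}$ with $\delta<\delta'<1/v$, which gives almost sure convergence. $\square$

PROOF OF THEOREM 2(a). Let $e=(1,-1)$, let $\xi_s$ be independent random signs, and put $\varphi(x)=(1-|x|)_+$. Given $\xi$, let the $X_s$ be independent with densities

$$
\varphi(x)\{1+x(\xi_s+\xi_{s+e})/4\}.
$$

The field is finitely dependent and its joint densities are Lipschitz. On $(-1,1)$ its conditional densities lie between $\varphi/2$ and $3\varphi/2$; we may take them positive at the endpoints too. Thus (A1)–(A3) and (C) hold.

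Distinct antidiagonals of $X$ are independent, and a corner neighborhood $U_t$ misses the antidiagonal through $t$. So under $Q$ each pixel outside the seed is independent of all other pixels. Every $w\times w$ patch other than the seed contains a pair $s,s+e$ that is not contained in the seed. This pair is independent under $Q$, whereas

$$
\operatorname{Cov}(X_s,X_{s+e})=\frac1{16}\Big(\int x^2\varphi(x)\,dx\Big)^2>0.\qquad\square
$$

PROOF OF THEOREM 2(b) AND (c). We may assume $\gamma_r\le e^{-r}$, so that the mixing bound implies (A1). We use one fact about oriented site percolation on $\mathbb Z^2$: the probability that a given site starts an infinite open path tends to one as the density of open sites tends to one ([7], Section 10). Choose an integer $m$ so large that $\theta=3/m$ is at most $\epsilon/2$ and this probability exceeds $1-\epsilon/2$ at density $1-2\theta$.

*Step 1: one layer.* For $k\ge0$, put $\ell=2^k$ and

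$$
\Gamma_k=\{\ell(i,j):i+j\text{ even}\},\qquad K_k=\{\ell(i,j)\in\Gamma_k:|j|\le i\le m\}.
$$

Mark the sites of $\mathbb Z^2$ independently with probability $\rho=\rho_k$. Take the indicator of the union of the triangles $s+K_k$ over marked $s$, and flip each of its values independently with probability $\rho^2$. Call the resulting binary field $\eta^k$.

This field is stationary and gives positive probability to every finite pattern. Its restrictions to distinct cosets of $\Gamma_k$ are independent, as are its restrictions to sets more than $2m\ell$ apart. Also $\epsilon_k:=P(\eta^k_0=1)\to0$ as $\rho\to0$.

Call $s+\ell(-1,\pm1)$ the *parents* of $s$. A nonzero pattern on $s$ and its parents has probability $N\rho+O(\rho^2)$, where $N$ counts the positions of a single triangle that produce it. The counts are:

| Parents | $\eta^k_s=1$ | $\eta^k_s=0$ |
|---|---|---|
| $(1,1)$ | $m(m-1)/2$ | $m$ |
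| $(1,0)$ | $m$ | $1$ |
| $(0,1)$ | $m$ | $1$ |

The conditional probabilities of $\eta^k_s=1$ therefore tend to $(m-1)/(m+1)$ or $m/(m+1)$. For small $\rho$,

$$
P(\eta^k_s=1\mid\text{values at the parents})\ge1-\theta\quad\text{if some parent has value }1.
\tag{7}
$$

Choose $\rho_k$ so that (7) holds and

$$
\epsilon_k\le\min\{2^{-k^2},\ 2^{-k-2}\epsilon,\ 2^{-k-2}\gamma_{2^{k+1}m}\}.
$$

*Step 2: the field.* Take the layers independent. The set $F_s=\{k:\eta^k_s=1\}$ is a.s. finite, and every finite pattern of such sets has positive probability.

Put $I_\varnothing=(0,1/2)$. To each of the $2^k$ sets $F$ with $\max F=k$, assign an open interval $I_F\subset(1/2,1)$ of length $4^{-k-1}$. Take these intervals disjoint; their total length is $1/2$. Given the layers, draw the $X_s$ independently, with the symmetric triangular density on $I_{F_s}$. Then $X_s$ determines $F_s$, and $P(X_0>1/2)\le\sum_k\epsilon_k\le\epsilon/2$.

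Delete the layers with $2^{k+1}m\ge r$. The resulting field is independent on sets at distance at least $r$, and it differs from $X$ at a given site with probability at most $\gamma_r/2$. This gives the bound on $\alpha_X$.

The joint density of $n$ pixels is a sum of nonnegative Lipschitz terms, supported on boxes with disjoint interiors. A term whose largest layer index is $k$ has weight at most $\epsilon_k$, and so has Lipschitz constant $O(\epsilon_k4^{k(n+1)})$. These constants are bounded in $k$. Hence the density is Lipschitz, and (A3) holds.

For a fixed neighborhood and all large $k$, the value $\eta^k_0$ is independent of the neighborhood. On $I_F$ with $\max F=k$, the conditional density of $X_0$ is then at most $2\epsilon_k4^{k+1}$. So the conditional density is bounded. All the densities are positive almost everywhere on their unit cubes, which gives (C), and gives (A2) after a change on a null set.

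*Step 3: the synthesized field.* Given $w\ge2$, choose $k$ with $\ell<w\le2\ell$. The only nonzero points of $\Gamma_k$ in $\Lambda_w$ are $\ell(\pm1,\pm1)$. Consider the cone

$$
\mathcal C=\{t+\ell(-i,j):|j|\le i\le n/(4\ell),\ i+j\text{ even}\}.
$$

For large $n$, in either scheme, each $s\in\mathcal C$ lies outside the seed, and $U_s$ meets $s+\Gamma_k$ exactly in the two parents of $s$. For the spiral, this is because the shell index equals the first coordinate near $\mathcal C$.

Let $\zeta_s$ be the value of layer $k$ encoded by $Z_s$. Layers and cosets are independent, so under $Q$ the conditional probability $\pi_s$ of $\zeta_s=1$ given the past depends only on the parents. It is always at least some $\pi_0\in(0,1-2\theta)$. By (7), it is at least $1-2\theta$ when a parent has value $1$. We may thus write $\zeta_s=\mathbf 1\{\omega_s\le\pi_s\}$ for $s\in\mathcal C$, with independent uniform variables $\omega_s$.

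Call $s$ open if $\omega_s\le1-2\theta$. With probability greater than $1-\epsilon/2$, an open path leads from $t$ through successive parents to the last level of $\mathcal C$. Select such a path as a function of the set of open sites. Given that set, the probability that no site of the path has $\omega_s\le\pi_0$ is at most $(1-\pi_0)^{n/(4\ell)}$. If some site does, then $\zeta=1$ there and at every later site of the path, including $t$. Since $\zeta_t=1$ implies $Z_t>1/2$, part (b) follows.

*Step 4: part (c).* Keep the layers but change the encoding. Independently at each site, let $X_s$ be uniform on $[0,1]$ with probability $\theta$, and otherwise let it be the midpoint of $I_{F_s}$. Then (B1) holds with $c=\theta$ and $\kappa=1$, and each $P_A$ is equivalent to $\mu^A$. The mixing bound is unchanged, and $P(X_0>1/2)\le\epsilon/2+\theta\le\epsilon$.

The uniform draws can a.s. be recognized from their values, and they carry no information about the layers. Put $\zeta_s=1$ when $Z_s$ is the midpoint of some $I_F$ with $k\in F$. By (7), averaged if necessary over an unobserved parent, $\pi_s\ge(1-\theta)^2\ge1-2\theta$ when a parent has $\zeta=1$. Also $\pi_s$ is bounded below. Step 3 now applies. $\square$

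We turn to Theorem 3. Under (B1) the support of $P_A$ is $S^A$. Hence the continuous versions in (B2) are unique, and the tower property holds for them at every configuration. Also $X$ is ergodic. Indeed, if $f$ and $f'$ are continuous local functions and $f'$ is translated to depend on a set $A$ outside $\Lambda_r$, then $|\operatorname{Cov}(f,f')|=|E[(f_A-Ef)f']|\le\psi_f(r)\|f'\|_\infty$.

We identify $g\in C(S)$ with the local function $g(x_0)$.

**LEMMA A.2.** *Under the assumptions of Theorem 3, almost surely, for every $g\in C(S)$,*

$$
\delta_T(g):=\max_{U\subset\Lambda_w\setminus\{0\}}\ \sup_{y\in S^U}\Big|\int g\,d\hat q_U(\cdot\mid y)-g_U(y)\Big|\to0.
$$

PROOF. By separability it suffices to treat one $g$ with $\|g\|_\infty\le1$. Split $J_{U\cup\{0\}}$ into residue classes modulo $2w$ in each coordinate, and order each class. Within a class the boxes $s+\Lambda_w$ are disjoint. Let $\mathcal F_s$ be generated by the pixels in the earlier boxes of the class of $s$. Put $K_y(s)=W((y-X_{s+U})/b)$ and

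$$
N_g(y)=\sum_sK_y(s)g(X_s),\qquad \bar N_g(y)=\sum_sE[K_y(s)g(X_s)\mid\mathcal F_s].
$$

The integral in the lemma equals $N_g(y)/N_1(y)$.

*The denominator.* Apply (B1) with $h=b$ to the pixels of $s+U$ one at a time. By (3), uniformly in $U$ and $y$,

$$
\bar N_1(y)\ge(T-2w)^2(ce^{-1/2}b^\kappa)^{4w^2}=T^{2-o(1)}.
\tag{8}
$$

*The fluctuations.* For fixed $U$ and $y$, the contribution of one class to $N_g-\bar N_g$ is a martingale with at most $T^2$ increments, each bounded by $2$. By Azuma's inequality it exceeds $T^{3/2}$ in absolute value with probability at most $2e^{-T/8}$.

If $\kappa=0$, then $S$ is finite and we take a union bound over all $y$. If $\kappa>0$, we use a net in $S^U$ of mesh $T^{-2}$ in each coordinate. Moving $y$ to the net changes $N_g$ and $\bar N_g$ by $O(w/b)=T^{o(1)}$. In both cases the number of classes, shapes and points is $\exp\{o(\log^2T)\}$. The Borel–Cantelli lemma gives, almost surely,

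$$
\max_U\sup_y\big(|N_g-\bar N_g|+|N_1-\bar N_1|\big)\le T^{3/2+o(1)}.
\tag{9}
$$

*The bias.* Fix $\epsilon>0$ and choose $r$ with $\psi_g(r)\le\epsilon$. Choose $\eta>0$ so that each of the finitely many functions $g_V$, $V\subset\Lambda_r$, changes by at most $\epsilon$ when each argument changes by at most $\eta$.

Translate $s$ to $0$, and let $A$ be the union of the earlier boxes. When $w\ge r$, the set $A$ misses $\Lambda_r$, and so

$$
|g_{A\cup U}(X)-g_U(y)|\le3\epsilon+2\sum_{u\in U\cap\Lambda_r}\mathbf 1\{|X_u-y_u|>\eta\}.
$$

Conditioning on all pixels of $A\cup U$ except $u$ and using (B1) gives

$$
E[K_y(0)\mathbf 1\{|X_u-y_u|>\eta\}\mid X_A]\le\frac{e^{-\eta^2/(2b^2)}}{ce^{-1/2}b^\kappa}\,E[K_y(0)\mid X_A].
$$

The fraction tends to zero. Since $E[K_y(0)g(X_0)\mid X_A]=E[K_y(0)g_{A\cup U}(X)\mid X_A]$, summing over $s$ yields

$$
|\bar N_g(y)-g_U(y)\bar N_1(y)|\le(3\epsilon+o(1))\bar N_1(y),
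$$

uniformly in $U$ and $y$. Together with (8) and (9), this proves the lemma. $\square$

PROOF OF THEOREM 3. By separability it suffices to treat one $f$. Translate the output domain so that the location $t$ of interest is the origin. We follow $f_A(X^*)$ as the set $A$ of filled sites grows from $\Sigma$ to $D$. Its final value is $f(X^*_B)$. We use two bounds on its increments.

First, if $A\subset A'$ and $A'\setminus A$ misses $\Lambda_r$, then

$$
\|f_{A'}-f_A\|_\infty\le2\psi_f(r),
\tag{10}
$$

however many sites were added.

Second, consider the addition of one site $s$. Let $\mathcal G$ be the family of all functions $a\mapsto f_{A\cup\{s\}}(x_A,a)$, over all $A$, $s\notin A$ and $x_A$. It is bounded and equicontinuous, because each $f_A$ is within $\psi_f(r)$ of one of the finitely many $f_V$ with $V\subset\Lambda_r$. For $g=f_{A_s\cup\{s\}}(X^*_{A_s},\cdot)$, the conditional mean of the increment at $s$ is

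$$
\int g\,d\hat q_{U_s-s}(\cdot\mid X^*_{U_s})-E[g(X_s)\mid X_{A_s}=x]\Big|_{x=X^*_{A_s}}.
$$

Since $U_s=A_s\cap(s+\Lambda_w)$, its absolute value is at most

$$
\Delta_T:=\sup_{g\in\mathcal G}\{\delta_T(g)+\psi_g(w)\}.
$$

Both terms are $2$-Lipschitz in $g$ for the uniform norm, and $\mathcal G$ is totally bounded. So $\Delta_T\to0$ a.s., by Lemma A.2 and (B2).

Now fix $r_1<r_2$. Call a shell of the spiral, or the part of a raster row outside the seed, a *line*. The lines meeting $\Lambda_{r_1}$ are among at most $2r_1$ consecutive ones. We divide the steps of the algorithm into three groups.

- The steps before these lines form one stretch that misses $\Lambda_{r_1}$, and so do the steps after them. Apply (10) with $r_1$ to each stretch.
- Each of these lines consists of at most four straight segments. Their sites outside $\Lambda_{r_2}$ therefore form at most $16r_1$ stretches of consecutive steps. Apply (10) with $r_2$ to each.
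- At most $4r_2^2$ steps remain, and each has mean increment at most $\Delta_T$ in absolute value.

This gives

$$
|E^*f(X^*_B)-E^*f_\Sigma(X^*)|\le4\psi_f(r_1)+32r_1\psi_f(r_2)+4r_2^2\Delta_T.
\tag{11}
$$

For the seed, $f_\Sigma$ is within $\psi_f(r_1)$ of $f_V$, where $V=\Sigma\cap\Lambda_{r_1}$. If $V$ is empty, then $f_V=Ef$. Otherwise $E^*f_V(X^*)$ is the average of $f_V$ over the translates of $X$ by a square that differs from $[1,T]^2$ in $O((w+r_1)T)$ sites. There are finitely many possible $V$, so by the ergodic theorem this average tends to $Ef$ a.s., uniformly in $t$ and $L$.

The upper limit of the supremum in the theorem is therefore at most $5\psi_f(r_1)+32r_1\psi_f(r_2)$. Let $r_2\to\infty$, and then $r_1\to\infty$. $\square$

PROOF OF THEOREM 4(a). Put $\psi(r)=Ce^{-\gamma r}$. The constants below depend only on $\mathcal P$. Let $F:S^D\to\mathbb R$ change by at most one when one pixel changes, and put $F_A=E[F\mid X_A]$. We first claim that, for $s\notin A$,

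$$
\|F_{A\cup\{s\}}-F_A\|_\infty\le C_1:=2+\frac{16}{c}\sum_{r\ge1}r\psi(r).
\tag{12}
$$

If $B$ misses $A\cup(s+\Lambda_r)$, where $r\ge1$, then Bayes' formula gives

$$
\left|\frac{P(x_B\mid x_A,x_s)}{P(x_B\mid x_A)}-1\right|=\left|\frac{P(x_s\mid x_A,x_B)}{P(x_s\mid x_A)}-1\right|\le\frac{2\psi(r)}c .
$$

Let $F^{(r)}$ be $F$ with all pixels in $s+\Lambda_r$ set to a fixed element of $S$. Thus $F^{(0)}=F$, and $F^{(r)}$ is constant for large $r$. For $r\ge1$, the difference $F^{(r)}-F^{(r+1)}$ is bounded by $8r$ and depends only on pixels outside $s+\Lambda_r$. It therefore contributes at most $16r\psi(r)/c$ to (12). The difference $F^{(0)}-F^{(1)}$ contributes at most $2$. This proves (12).

Now follow $F_A(X^*)$ as the filled set grows. Let $q_U$ be the true conditional law of $X_0$ given $X_U$, and put $e_T=\max_{U,y}\|\hat q_U(\cdot\mid y)-q_U(\cdot\mid y)\|_1$. By (12), each step has mean increment at most $C_1\{e_T+|S|\psi(w)\}$ in absolute value. Also $|F_\Sigma-EF|\le C_1|\Sigma|$. By Kantorovich duality, $|D|\,\bar d(P^*,P_D)$ is the supremum of $|E^*F-EF|$ over all such $F$. Hence, for every $L$,

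$$
\bar d(P^*,P_D)\le C_1\{\|\hat P_\Sigma-P_\Sigma\|_1+e_T+|S|\psi(w)\}.
\tag{13}
$$

Let $V\subset\Lambda_w$, $z\in S^V$ and $\|s\|_\infty\ge2w+r$. By the chain rule,

$$
|P(X_V=z\mid X_{s+V})-P(X_V=z)|\le2|V|\psi(r).
$$

Summing covariances gives $\operatorname{Var}\hat P_V(z)=O(w^3/T^2)$. There are at most $(|S|+1)^{4w^2}$ pairs $(V,z)$, so

$$
\Delta:=\max_{V,z}|\hat P_V(z)-P_V(z)|\quad\text{satisfies}\quad E\Delta\le e^{C_2w^2}/T .
$$

The seed is a translate of such a $V$, so $\|\hat P_\Sigma-P_\Sigma\|_1\le|S|^{4w^2}\Delta$.

Let $\sigma$ be the smallest gap in $S$. Each context $y$ has probability at least $c^{4w^2}$. Exact matches have weight one, and all other matches have weight at most $e^{-\sigma^2/(2b^2)}$. Thus

$$
e_T\le2c^{-4w^2}\{|S|\Delta+e^{-\sigma^2/(2b^2)}\}.
$$

For $b\le1/\log T$ and large $T$, the expectation of the right side of (13) is at most $C_3e^{-\gamma w}+e^{C_3w^2}/T$. Choose $c_0$ with $C_3c_0^2<1/2$, and any $c_1<\gamma c_0$. $\square$

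PROOF OF THEOREM 4(b). We construct more well separated members of $\mathcal P$ than there are possible samples. Put

$$
R=\lceil2\sqrt{\log T}\rceil,\qquad U=\{-R,\dots,-1\}^2,\qquad \delta=e^{-2\gamma R},\qquad N=|S|^{R^2}.
$$

By the Varshamov–Gilbert bound, there is a set $\Theta$ of at least $e^{N/8}$ functions $\vartheta:S^U\to\{-1,1\}$, any two of which differ at $N/4$ or more points. Since $N\ge T^{4\log2}$, we have $|\Theta|>|S|^{T^2}$ for large $T$.

Let $\chi$ equal $1$ and $-1$ at two points of $S$, and $0$ elsewhere. Generate a field on $[-n,n]^2$ in raster order, with fixed values outside, by the rule

$$
P(X_t=a\mid\text{past})=\{1+\delta\chi(a)\vartheta(X_{t+U})\}/|S|.
\tag{14}
$$

Average its law over translations by $[-n,n]^2$, and let $P_\vartheta$ be a weak limit point as $n\to\infty$. This law is stationary and satisfies (14). Its conditional law at one site given all others is proportional to the product of the $R^2+1$ factors (14) that involve that site. Both properties pass to the limit because they are identities between cylinder probabilities.

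*Membership in $\mathcal P$.* The law $P_\vartheta$ is Markov with range $R$, and its single-site conditional probabilities are $\{1+O(\delta R^2)\}/|S|$. They exceed $c$ for large $T$. Any two single-site conditional laws can be coupled to differ with probability at most $\epsilon=O(\delta R^2)$. For large $T$, $\lambda:=(2R+1)^2\epsilon\le e^{-\gamma R}$.

We now use Dobrushin's comparison argument ([9], Chapter 8). Fix the values on $A\cap\Lambda_r$, and take two configurations outside $\Lambda_r$. Run the two Gibbs samplers on $\Lambda_r\setminus A$, coupling each update maximally. In a stationary law of the pair, the disagreement probabilities satisfy

$$
d_s\le\lambda\max_{\|u-s\|_\infty\le R}d_u,\qquad s\in\Lambda_r.
$$

Iteration gives $d_0\le\lambda^{\lceil r/R\rceil}\le e^{-\gamma r}$. The laws of $X_0$ given $X_A$ and given $X_{A\cap\Lambda_r}$ are both mixtures of the laws just compared. Hence $P_\vartheta\in\mathcal P$.

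*Separation.* For distinct $\vartheta,\vartheta'\in\Theta$, put $G(x)=\chi(x_0)(\vartheta-\vartheta')(x_U)/2$. By (14), each pattern on $U$ has probability at least $(1-\delta)^{R^2}/N\ge1/(2N)$, and

$$
E_\vartheta G=\frac{2\delta}{|S|}P_\vartheta\{\vartheta(X_U)\ne\vartheta'(X_U)\}\ge\frac{\delta}{4|S|},\qquad E_{\vartheta'}G\le0 .
$$

Sum $G$ over its translates that fit in $D$, of which there are at least $|D|/2$. Changing one pixel changes this sum by at most $2(R^2+1)$. So for large $T$ the two laws on $S^D$ are at $\bar d$ distance at least

$$
\frac{\delta}{16|S|(R^2+1)}\ge2e^{-5\gamma\sqrt{\log T}}.
$$

A synthesis method has at most $|S|^{T^2}$ possible output laws. Each is at distance less than $e^{-5\gamma\sqrt{\log T}}$ from at most one $P_\vartheta$. Since $|\Theta|>|S|^{T^2}$, some $P_\vartheta$ is at least this far from all of them. $\square$
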